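\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\z}{\bm{z}}
\newcommand{\m}{\bm{m}}
\newcommand{\Om}{\Omega}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The sharp exponential rate in dimension-free\\ discretizations of the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an analytic polynomial in $n$ variables, of total degree at most $d$ and of degree at most $K-1$ in each variable. Becker, Klein, Slote, Volberg and Zhang bounded $f$ on the polydisc, independently of $n$, by its maximum on a product of $K$-point sets, and asked how the constant depends on $K$. For the $K$-th roots of unity the best bound available has been $(C\log K)^d$.

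We show that the optimal constant for the roots of unity lies between $\rho_K^d/(9K)$ and $\rho_K^d$ for all $d$ and $K$, where $\rho_K\le(3K)^{1/K}$ is an explicit number. For even $K$ it is the root $\rho>1$ of $\rho^K(\rho-1)=3\rho+1$, and $\rho_K^K\sim 4K/\log K$ as $K\to\infty$. In particular the optimal base tends to $1$. For products of arbitrary $\eta$-separated $K$-point subsets of the disc, we show that the optimal base is $1/(\eta\sqrt K)$ up to an absolute factor. The upper bounds come from an interpolation formula, which also gives the constant $\rho_K^d$ for all $L^p$ norms.
\end{abstract}

\subjclass[2020]{41A17, 41A63, 42B05, 32A08}
\keywords{Bernstein discretization inequality, Remez inequality, polynomial interpolation, products of cyclic groups}

\maketitle

\section{Introduction and motivation}

A discretization of the uniform norm bounds every function in a given space by its largest value on a finite sampling set. This paper is about the best constant in such a bound for polynomials in arbitrarily many variables, when the sampling set is a product with as few points per coordinate as possible.

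Write $\D$ for the closed unit disc, $\T$ for the unit circle, $\Om_K$ for the group of $K$-th roots of unity, and $\|\cdot\|_X$ for the supremum norm on $X$. For $n,d\ge1$ and $K\ge2$, let $\cP_n(d,K)$ be the space of polynomials
\[
f(\z)=\sum_{\bm\alpha\in\{0,\dots,K-1\}^n:\ |\bm\alpha|\le d}\widehat f(\bm\alpha)\z^{\bm\alpha},
\qquad \widehat f(\bm\alpha)\in\C,
\]
where $|\bm\alpha|=\alpha_1+\dots+\alpha_n$. These are the Fourier expansions of the functions of degree at most $d$ on the group $\Om_K^n$. An estimate on the polytorus, such as Cauchy's inequality or the Bohnenblust--Hille inequality, passes to this group at the cost of the factor
\[
C(d,K):=\sup_{n\ge1}\ \sup_{0\ne f\in\cP_n(d,K)}\frac{\|f\|_{\D^n}}{\|f\|_{\Om_K^n}} .
\]
That $C(d,K)$ is finite is a theorem of Slote, Volberg and Zhang \cite{SVZ}. It has applications to classical and quantum learning \cite{KSVZ}.

Becker, Klein, Slote, Volberg and Zhang \cite[Theorem 1]{BKSVZ} treated general products $Y_n=\prod_{j=1}^nZ_j$, where each $Z_j\subset\D$ has $K$ points and is \emph{$\eta$-separated}, meaning that distinct points are at distance at least $\eta$. They proved
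\begin{equation}\label{eq:BKSVZ}
\|f\|_{\D^n}\le C(K,\eta)^d\,\|f\|_{Y_n},\qquad f\in\cP_n(d,K).
\end{equation}
Their argument gives a base $C(K,\eta)$ of order $K^2(2/\eta)^{2K-2}$ in general, and of order $(\log K)^2$ for $Y_n=\Om_K^n$. They observed that exponential growth in $d$ is necessary, and asked for the optimal dependence on $K$ \cite[Question 1]{BKSVZ}. We determine the optimal base exactly for the roots of unity, and up to an absolute factor in general.

\subsection{Main results: the optimal base and an interpolation formula attaining it}

Put $g(s)=s+s^2+\dots+s^{K-1}$ and define
\begin{equation}\label{eq:def-r}
r_K:=\min\big\{|s| : s\in\C,\ |1+g(s)|\le|g(s)|+|s|^K\big\},\qquad \rho_K:=1/r_K .
\end{equation}
The inequality in \eqref{eq:def-r} fails at $s=0$ and holds strictly at $s=e^{2\pi\iu/K}$. Hence $0<r_K<1$.

\begin{theorem}\label{thm:roots}
For all $d\ge1$ and $K\ge2$,
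\begin{equation}\label{eq:main}
\frac{\rho_K^{\,d}}{9K}\le C(d,K)\le\rho_K^{\,d}.
\end{equation}
In particular $\lim_{d\to\infty}C(d,K)^{1/d}=\rho_K$. Moreover:
\begin{enumerate}
\item[(i)] if $\sigma_K$ is the unique root in $(1,\infty)$ of $\sigma^K(\sigma-1)=3\sigma+1$, then $\rho_K\le\sigma_K$, with equality for even $K$;
\item[(ii)] $\rho_K\le\min\{1+\sqrt2,\ (3K)^{1/K}\}$;
\item[(iii)] as $K\to\infty$ we have $\rho_K^K\sim4K/\log K$, that is,
\[
\rho_K=1+\frac{\log K-\log\log K+\log4+o(1)}{K}.
\]
\end{enumerate}
\end{theorem}

For other sampling sets the base is governed by a one-dimensional quantity. Given $Z\subset\D$ with $|Z|=K$, let
\[
\Lambda_k(Z):=\sup_{0\ne q\in\C[z],\ \deg q\le k}\frac{\|q\|_\D}{\|q\|_Z},
\qquad
L(Z):=\max_{1\le k\le K-1}\Lambda_k(Z)^{1/k}\ge1 .
\]

\begin{theorem}\label{thm:general}
Let $Y_n=\prod_{j=1}^nZ_j$ with $Z_j\subset\D$ and $|Z_j|=K$, and let $L=\max_jL(Z_j)$. Then every $f\in\cP_n(d,K)$ satisfies
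\begin{equation}\label{eq:tensor}
\|f\|_{\D^n}\le(6L)^d\,\|f\|_{Y_n}.
\end{equation}
If the sets $Z_j$ are $\eta$-separated, then
\begin{equation}\label{eq:eta}
\|f\|_{\D^n}\le\Big(\frac{360}{\eta\sqrt K}\Big)^d\|f\|_{Y_n}.
\end{equation}
\end{theorem}

Both bases are optimal apart from the factors $6$ and $360$; see Section \ref{sec:discussion}. The upper bounds in \eqref{eq:main} and \eqref{eq:tensor} follow at once from the next statement, which sharpens \cite[Theorem 2]{BKSVZ}.

\begin{theorem}\label{thm:interp}
Let $Y_n$ and $L$ be as in Theorem \ref{thm:general}, and let $d\ge1$ and $\z\in\D^n$. There are coefficients $c_{\bm\xi}\in\C$ such that
\[
f(\z)=\sum_{\bm\xi\in Y_n}c_{\bm\xi}f(\bm\xi)\quad\text{for all }f\in\cP_n(d,K),
\qquad \sum_{\bm\xi\in Y_n}|c_{\bm\xi}|\le(6L)^d .
\]
If $Y_n=\Om_K^n$, then $6L$ may be replaced by $\rho_K$.
\end{theorem}

For $\Om_K^n$ each coefficient is a single integral over the circle, given by \eqref{eq:coeff} and \eqref{eq:mu-roots} below.

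\subsection{Theorems \ref{thm:roots} and \ref{thm:general} in the context of earlier work}

In one variable, with $d=K-1$, the best constant for $\Om_K$ is the Lebesgue constant of interpolation at the roots of unity, which has order $\log K$. Products of univariate extremal polynomials give a lower bound for $C(d,K)$ of the form $(c\log K)^{d/(K-1)}$ when $K-1$ divides $d$. This is the example in \cite[Section 2]{BKSVZ}.

In many variables, the best upper bound we know of for general $d$ and $K$ is $C(d,K)\le(C\log K)^d$, due to Klein, Slote, Volberg and Zhang \cite{KSVZ}. Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite[Theorem 2.2]{DGMMM} showed that in this bound $d$ may be replaced by the largest number of variables in a monomial. That refinement concerns a larger class of polynomials and is not implied by our results. For the total degree, then, the $K$-th power of the optimal base was known to lie between about $\log K$ and $(C\log K)^K$. By Theorem \ref{thm:roots} it is asymptotic to $4K/\log K$, so neither bound had the right order.

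Two special cases were better understood. For $K=2$, the bound $C(d,2)\le(1+\sqrt2)^d$ follows from an estimate of Klimek for the real cube; see \cite[Lemma 1.3]{DMP}. Casta\~no-Mar\'in, N\'u\~nez-Alarc\'on and Santos \cite{CNS} recently proved that this base is optimal, with a better prefactor than \eqref{eq:main} gives. This agrees with $\rho_2=1+\sqrt2$; the new content of Theorem \ref{thm:roots} is the range $K\ge3$. For fine grids one has
\begin{equation}\label{eq:fine}
C(d,K)\le\sec\frac{\pi d}{2K},\qquad d<K,
\end{equation}
by \cite[Proposition 2.3]{DGMMM}. This is better than \eqref{eq:main} when $d/K$ is small, but it does not reach the range $d>K$ that motivates \cite{BKSVZ}.

\section{Discussion: optimality and corollaries}\label{sec:discussion}

\subsection*{Sharpness for general product sets}
Fix a $K$-point set $Z\subset\D$. Choose $k$ and a polynomial $q$ of degree at most $k$ with $\|q\|_\D=L(Z)^k\|q\|_Z>0$. The polynomial $q(z_1)\cdots q(z_n)$ has degree at most $d=kn$, and the ratio of its norms on $\D^n$ and $Z^n$ is $L(Z)^d$. So for \emph{every} $Z$, the optimal base for the sets $Z^n$ lies between $L(Z)$ and $6L(Z)$.

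Next suppose $\eta\sqrt K\le1$. A square grid of mesh $\eta$, centred at $0$ and with $\lceil\sqrt K\rceil$ points on a side, lies in the disc of radius $\eta\sqrt K$. If $Z$ consists of $K$ of its points, then $f=z_1\cdots z_d$ satisfies
\[
\|f\|_{\D^d}\ge(\eta\sqrt K)^{-d}\|f\|_{Z^d}.
\]
If $\eta\sqrt K>1$, the same inequality holds trivially for any $Z\subset\D$. Thus, whenever $\D$ contains an $\eta$-separated set of $K$ points, the least base in \eqref{eq:BKSVZ} satisfies
\[
\frac1{\eta\sqrt K}\le C(K,\eta)\le\frac{360}{\eta\sqrt K}.
\]

\subsection*{On the prefactor}
Some power of $K$ must be lost on the left of \eqref{eq:main}. Indeed, for $d=\lfloor K/2\rfloor$ we have $\rho_K^d=K^{1/2+o(1)}$, whereas $C(d,K)\le\sqrt2$ by \eqref{eq:fine}. We do not determine the exact prefactor, and the following question is open even for $K=2$ \cite{CNS}.

\begin{question}
Does $C(d,K)/\rho_K^d$ converge as $d\to\infty$, and if so, to what limit?
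\end{question}

\subsection*{Proof ideas}
Evaluation at a point $z\in\D$ is represented on $\Om_K$ by a complex measure whose total variation usually exceeds $1$, so tensor products of such measures have exponentially large norm. We place this measure in a family that depends holomorphically on one parameter $w$. The family consists of probability measures when $|w|=1$, it passes through the given measure at $w=\rho_K$, and its $k$-th moment is $O(|w|^k)$ at infinity. Using the same $w$ in every coordinate turns $f$ into a function of $w$ that is bounded by $\|f\|_{\Om_K^n}$ on $\T$ and is $O(|w|^d)$ at infinity. The maximum principle then gives the upper bound.

Probability measures with prescribed moments were used for this problem in \cite{SVZ}, and extrapolation in an auxiliary parameter, of a different kind, is central to \cite{KSVZ,BKSVZ}. Estimating a polynomial along an analytic disc attached to a convex body is a standard method of pluripotential theory; see \cite{Lundin,Mau}. What we add is a construction of discs in the simplex of probability measures along which the $k$-th moment has a pole of order at most $k$.

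For the lower bound we use polynomials in the empirical moments $m_k=\frac1n\sum_jz_j^k$. This is a form of the symmetrization of Minsky and Papert \cite{MP}, and it was used for $K=2$ in \cite{CNS}. A simple example shows why it does better than products of univariate polynomials. On $\Om_K^n$ we have $m_{K-1}=\overline{m_1}$, and therefore
\[
\big|m_1^K(1-m_1m_{K-1})\big|\le\max_{0\le x\le1}x^{K/2}(1-x)\le\frac2K .
\]
At $z_1=\dots=z_n=e^{\pi\iu/K}$ the same expression equals $2$. By Lemma \ref{lem:sym} below, $C(2K,K)\ge K$, while a product of two univariate extremal polynomials gives only $O(\log^2K)$. To reach the exact base we use instead Taylor coefficients of functions with positive real part.

\subsection*{Discretization of $L^p$ norms}
Give $\T^n$ and $\Om_K^n$ their uniform probability measures. As in \cite{BKSVZ}, the interpolation formula yields an $L^p$ inequality. The base obtained there grows with $K$, whereas here it is again $\rho_K$.

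\begin{theorem}\label{thm:Lp}
For $1\le p\le\infty$ and $f\in\cP_n(d,K)$,
\[
\|f\|_{L^p(\T^n)}\le\rho_K^{\,d}\,\|f\|_{L^p(\Om_K^n)}.
\]
\end{theorem}

We make no claim of optimality for $p<\infty$.

\subsection*{Consequences}
Cauchy's inequality on the polytorus and Theorem \ref{thm:roots} give a Figiel-type inequality.

\begin{corollary}
If $f\in\cP_n(d,K)$ and $f_\ell$ is its homogeneous part of degree $\ell$, then
\[
\|f_\ell\|_{\Om_K^n}\le\rho_K^{\,d}\|f\|_{\Om_K^n}\le(3K)^{d/K}\|f\|_{\Om_K^n}.
\]
\end{corollary}

In the same way, the Bohnenblust--Hille constant in degree $d$ for $\Om_K^n$ is at most $(3K)^{d/K}$ times the one for $\T^n$. This is of interest when $K$ grows with $d$; for fixed $K$, subexponential and polynomial bounds are given in the preprints \cite{PR,SV}.

For the real grid $G_K=\{-1+2j/(K-1):0\le j\le K-1\}$, the dependence on $K$ in the corresponding corollary of \cite{BKSVZ} can be removed.

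\begin{corollary}
Every $f\in\cP_n(d,K)$ satisfies $\|f\|_{[-1,1]^n}\le\|f\|_{\D^n}\le(24e)^d\|f\|_{G_K^n}$.
\end{corollary}

\begin{proof}
For $1\le k\le K-1$, the grid contains an arithmetic progression of $k+1$ points with step $\delta=\frac2{K-1}\lfloor\frac{K-1}k\rfloor\ge\frac1k$. Lagrange interpolation at these points gives
\[
\Lambda_k(G_K)\le\sum_{j=0}^k\frac{2^k}{\delta^kj!\,(k-j)!}=\frac{4^k}{\delta^kk!}\le(4e)^k .
\]
Now apply \eqref{eq:tensor}.
\end{proof}

\section{Discretizations from families of product measures}\label{sec:upper}

In this section we prove Theorem \ref{thm:interp}, and with it Theorem \ref{thm:general} and the upper bound in \eqref{eq:main}.

\subsection{Preparations}
Let $Z\subset\D$ be finite, $z\in\D$ and $0<r<1$. Consider Laurent polynomials $\mu(\xi;w)$ in the variable $w$, one for each $\xi\in Z$, and their moments
\[
M_k(w)=\sum_{\xi\in Z}\xi^k\mu(\xi;w),\qquad 0\le k\le K-1,
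\]
with $0^0=1$. We call $\mu$ an \emph{$r$-family for $(Z,z)$} if
\begin{enumerate}
\item[(a)] $\mu(\,\cdot\,;w)$ is a probability distribution on $Z$ for each $w\in\T$;
\item[(b)] $M_k$ contains no power of $w$ higher than $w^k$, for $0\le k\le K-1$;
\item[(c)] $M_k(1/r)=z^k$ for $0\le k\le K-1$.
\end{enumerate}
Let $\lambda_r$ be the probability measure on $\T$ whose density with respect to the uniform measure is the Poisson kernel $(1-r^2)/|1-rw|^2$. Thus $\int w^{-\ell}\,d\lambda_r(w)=r^\ell$ for $\ell\ge0$.

\begin{prop}\label{prop:transfer}
Let $Y_n=\prod_jZ_j$ and $\z\in\D^n$, and suppose that $\mu_j$ is an $r$-family for $(Z_j,z_j)$ for each $j$. Put
\begin{equation}\label{eq:coeff}
c_{\bm\xi}=r^{-d}\int_\T w^{-d}\prod_{j=1}^n\mu_j(\xi_j;w)\,d\lambda_r(w),\qquad\bm\xi\in Y_n .
\end{equation}
Then $\sum_{\bm\xi}|c_{\bm\xi}|\le r^{-d}$, and $f(\z)=\sum_{\bm\xi}c_{\bm\xi}f(\bm\xi)$ for all $f\in\cP_n(d,K)$.
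\end{prop}

\begin{proof}
For $w\in\T$ the products in \eqref{eq:coeff} are nonnegative and their sum over $\bm\xi$ is $1$, by (a). This gives the first claim. Write $M_{j,k}$ for the moments of $\mu_j$, and let
\[
F(w)=\sum_{\bm\xi\in Y_n}f(\bm\xi)\prod_{j=1}^n\mu_j(\xi_j;w)
=\sum_{\bm\alpha}\widehat f(\bm\alpha)\prod_{j=1}^nM_{j,\alpha_j}(w).
\]
By (c) we have $F(1/r)=f(\z)$. By (b), $F$ is a linear combination of powers $w^\ell$ with $\ell\le d$, and each such power satisfies $r^{-d}\int w^{\ell-d}\,d\lambda_r=r^{-\ell}$. Hence
\[
\sum_{\bm\xi}c_{\bm\xi}f(\bm\xi)=r^{-d}\int_\T w^{-d}F(w)\,d\lambda_r(w)=F(1/r)=f(\z).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:interp} for the groups $\Om_K^n$}
Let $r=r_K$. By \eqref{eq:def-r} and continuity,
\begin{equation}\label{eq:key}
|1+g(s)|\ge|g(s)|+r^K\qquad\text{whenever }|s|=r,
\end{equation}
and equality holds at some point of this circle. For $z\in\D$ and $\xi\in\Om_K$ define
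\begin{equation}\label{eq:mu-roots}
\mu_z(\xi;w)=\frac1K+\frac{(1-r^Kw^{-K})\,g(rz\bar\xi w)+(1-r^Kw^K)\,g(r\bar z\xi/w)}{K(1-r^{2K})}.
\end{equation}
By Proposition \ref{prop:transfer} it suffices to prove the following.

\begin{lemma}\label{lem:roots}
For each $z\in\D$, $\mu_z$ is an $r$-family for $(\Om_K,z)$.
\end{lemma}

\begin{proof}
For $a\in\C$ and $1\le k\le K-1$, orthogonality of characters gives
\[
\frac1K\sum_{\xi\in\Om_K}\xi^kg(a\bar\xi)=a^k,\qquad
\frac1K\sum_{\xi\in\Om_K}\xi^kg(a\xi)=a^{K-k},
\]
and both sums vanish for $k=0$. Hence $M_0=1$, and for $1\le k\le K-1$,
\[
M_k(w)=\frac{(1-r^Kw^{-K})(rzw)^k+(1-r^Kw^K)(r\bar z/w)^{K-k}}{1-r^{2K}} .
\]
Only the powers $w^k$ and $w^{k-K}$ occur, which proves (b). At $w=1/r$ the first term of the numerator is $(1-r^{2K})z^k$ and the second vanishes, which proves (c).

It remains to check nonnegativity. Let $w\in\T$ and $v=r\bar\xi w$, so that $v^K=r^Kw^K$. Then
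\begin{align*}
K(1-r^{2K})\,\mu_z(\xi;w)&=1-r^{2K}+2\operatorname{Re}\big[(1-\bar v^K)g(zv)\big]\\
&=|1+g(zv)|^2-|g(zv)+v^K|^2 .
\end{align*}
For $z\in\T$ this is nonnegative by \eqref{eq:key} with $s=zv$. The first line shows that it is harmonic in $z$, so it is nonnegative for all $z\in\D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:interp}: the general case}
Here Proposition \ref{prop:transfer} is applied with the following family.

\begin{lemma}\label{lem:general}
Let $Z\subset\D$ have $K$ points, and let $L\ge L(Z)$ and $r=1/(6L)$. Then there is an $r$-family for $(Z,z)$ for every $z\in\D$.
\end{lemma}

\begin{proof}
For $1\le k\le K-1$, regard the polynomials of degree at most $k$ as a subspace of $\ell^\infty(Z)$. Evaluation at $z$ has norm at most $L^k$ on this subspace. By the Hahn--Banach theorem there is $\nu_k:Z\to\C$ with
\begin{equation}\label{eq:nu}
\|\nu_k\|_1\le L^k,\qquad\sum_{\xi\in Z}\xi^\ell\nu_k(\xi)=z^\ell\quad(0\le\ell\le k).
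\end{equation}
Put
\[
S=\sum_{k=1}^{K-1}r^k\|\nu_k\|_1,\qquad\nu_0=\frac1S\sum_{k=1}^{K-1}r^k|\nu_k| .
\]
Then $0<S\le\sum_{k\ge1}6^{-k}=1/5$. Also $\nu_0$ is a probability distribution, so \eqref{eq:nu} holds for $k=0$ too. Define
\[
U(\xi;w)=\sum_{k=1}^{K-1}(rw)^k(\nu_k-\nu_{k-1})(\xi),\qquad
U^*(\xi;w)=\sum_{k=1}^{K-1}(r/w)^k\,\overline{(\nu_k-\nu_{k-1})(\xi)},
\]
and
\[
\mu(\xi;w)=\nu_0(\xi)+\frac{(1-r/w)\,U(\xi;w)+(1-rw)\,U^*(\xi;w)}{1-r^2}.
\]

At $w=1/r$ the term containing $U^*$ vanishes and the rest telescopes to $\nu_{K-1}$. This gives (c). By \eqref{eq:nu}, the difference $\nu_k-\nu_{k-1}$ annihilates $\xi^\ell$ when $k>\ell$. So the $\ell$-th moment of $(1-r/w)U$ contains no power higher than $w^\ell$. Since $(1-rw)U^*$ contains no positive power of $w$, (b) follows.

For (a), each $\nu_k-\nu_{k-1}$ has total mass $0$, so $\mu$ has total mass $1$. If $w\in\T$, the two terms in the numerator are complex conjugates, and
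\[
|U|\le\sum_{k=1}^{K-1}r^k\big(|\nu_k|+|\nu_{k-1}|\big)\le(S+r+rS)\,\nu_0\le\tfrac25\,\nu_0,
\]
because $r\le1/6$. Therefore $\mu$ is real and
\[
\mu\ge\nu_0-\frac2{1-r}|U|\ge\Big(1-\frac{24}{25}\Big)\nu_0\ge0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Inequality \eqref{eq:tensor} follows from Theorem \ref{thm:interp}. To deduce \eqref{eq:eta} we estimate $L(Z)$.

\begin{lemma}
If $Z\subset\D$ is $\eta$-separated and $|Z|=K$, then $L(Z)\le60/(\eta\sqrt K)$.
\end{lemma}

\begin{proof}
By comparing areas, a $\delta$-separated set has at most $(1+2t/\delta)^2$ points in a closed disc of radius $t$.

Fix $1\le k\le K-1$ and put $\delta=\frac\eta3\sqrt{K/k}$. We claim that $Z$ has a $\delta$-separated subset $X$ of $k+1$ points. This is clear if $\delta\le\eta$. Otherwise, take a maximal $\delta$-separated subset, with $N$ points say. The discs of radius $\delta$ about its points cover $Z$, so
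\[
K\le N(1+2\delta/\eta)^2<9N\delta^2/\eta^2=NK/k .
\]
Thus $N>k$, which proves the claim.

Fix $y\in X$, and let $t_1\le\dots\le t_k$ be the distances from $y$ to the other points of $X$. Since $t_j\ge\delta$, we have $j+1\le(1+2t_j/\delta)^2\le9t_j^2/\delta^2$. Using $k!\ge(k/e)^k$, we get
\[
\prod_{j=1}^kt_j\ge\Big(\frac\delta3\Big)^k\sqrt{k!}\ge\Big(\frac{\eta\sqrt K}{9\sqrt e}\Big)^k .
\]
Lagrange interpolation on $X$ now gives
\[
\Lambda_k(Z)\le(k+1)\,2^k\Big(\frac{9\sqrt e}{\eta\sqrt K}\Big)^k\le\Big(\frac{36\sqrt e}{\eta\sqrt K}\Big)^k,
\]
and $36\sqrt e<60$.
\end{proof}

\section{The size of the base}\label{sec:size}

\begin{proof}[Proof of Theorem \ref{thm:roots}, parts (i)--(iii)]
Let $h(t)=t^{K+1}+3t^K+t-1$. We have $h(0)<0<h(1)$ and $h'\ge1$ on $[0,1]$, so $h$ has a unique zero $\tau_K\in(0,1)$. Substituting $t=1/\sigma$ shows that $\sigma_K$ is well defined and equals $1/\tau_K$.

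We first show that $r_K\ge\tau_K$. Let $|s|=t<\tau_K$ and $x=|1-s|\in(0,1+t]$. From $g(s)=(s-s^K)/(1-s)$ we get
\[
|g(s)|\le\frac{t+t^K}x,\qquad
|1+g(s)|^2-|g(s)|^2=\operatorname{Re}\frac{1+s-2s^K}{1-s}\ge\frac{1-t^2}{x^2}-\frac{2t^K}x .
\]
Consequently,
\begin{align*}
x^2\Big(|1+g(s)|^2-\big(|g(s)|+t^K\big)^2\Big)
&\ge1-t^2-2t^K(1+t+t^K)x-t^{2K}x^2\\
&\ge(1+t)\big(1-t-2t^K(1+t)-t^{2K}(3+t)\big)\\
&=-(1+t)(1+t^K)\,h(t)>0,
\end{align*}
where the second step uses $x\le1+t$. So $s$ does not satisfy the inequality in \eqref{eq:def-r}, and $r_K\ge\tau_K$.

For the other direction, write $r=r_K$. Let $\theta=0$ for even $K$ and $\theta=\pi/K$ for odd $K$. Then $s=-re^{\iu\theta}$ satisfies $s^K=r^K$. Multiply \eqref{eq:key} by $|1-s|$, and use $|a+be^{\iu\theta}|\ge(a+b)\cos(\theta/2)$ for $a,b\ge0$. This gives
\begin{equation}\label{eq:test}
1-r^K\ge|re^{\iu\theta}+r^K|+r^K|1+re^{\iu\theta}|\ge\cos(\theta/2)\,\big(r+2r^K+r^{K+1}\big).
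\end{equation}
It follows that $h(r)\le\sec(\theta/2)-1$. For even $K$ this says $r_K\le\tau_K$, and (i) is proved. For every $K$ we have $\cos(\theta/2)\ge\sqrt3/2$, so $\sec(\theta/2)-1\le\frac2{\sqrt3}\cdot\frac{\pi^2}{8K^2}\le\frac2{K^2}$. Since $h'\ge1$,
\begin{equation}\label{eq:close}
\tau_K\le r_K\le\tau_K+2/K^2 .
\end{equation}
The right side of \eqref{eq:test} is at least $\frac{\sqrt3}2\cdot3r^K\ge2r^K$, so we also obtain, for later use,
\begin{equation}\label{eq:third}
r_K^K\le1/3 .
\end{equation}

For (ii), $h(t)$ decreases in $K$ for fixed $t\in(0,1)$, so $\sigma_K\le\sigma_2=1+\sqrt2$. We have $\sigma_2^2<6$. For $K\ge3$ we use the equation in the form
\begin{equation}\label{eq:sigma}
\sigma_K^K=3+\frac4{\sigma_K-1}.
\end{equation}
If $\sigma_K^K>3K$, then $\sigma_K-1\ge\log\sigma_K>(\log9)/K>2/K$. Then \eqref{eq:sigma} gives $\sigma_K^K<3+2K\le3K$, a contradiction. Hence $\rho_K\le\sigma_K\le(3K)^{1/K}$.

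For (iii), put $y=K\log\sigma_K$. Since $\sigma_K\to1$, \eqref{eq:sigma} gives $e^y\sim4K/y$. Thus $y+\log y=\log(4K)+o(1)$, so $y\sim\log K$ and $\sigma_K^K=e^y\sim4K/\log K$. Finally, \eqref{eq:close} and $\tau_K\ge\tau_2>2/5$ give $1\le(\sigma_K/\rho_K)^K\le(1+5/K^2)^K\to1$.
\end{proof}

\section{Optimality of the base}\label{sec:lower}

We now prove the lower bound in \eqref{eq:main}, which completes the proof of Theorem \ref{thm:roots}. Let
\[
\gamma(z)=(z,z^2,\dots,z^{K-1}),\qquad\Delta=\operatorname{conv}\gamma(\Om_K)\subset\C^{K-1}.
\]
For polynomials in $\m=(m_1,\dots,m_{K-1})$ we use the \emph{weighted degree}, in which $m_k$ has weight $k$.

\begin{lemma}\label{lem:sym}
If $P$ has weighted degree at most $d$, then $|P(\gamma(z))|\le C(d,K)\|P\|_\Delta$ for all $z\in\D$.
\end{lemma}

\begin{proof}
For $\z\in\D^n$ let $\m(\z)=\frac1n\sum_j\gamma(z_j)$. A monomial $m_{k_1}\cdots m_{k_\ell}$ of $P$, evaluated at $\m(\z)$, equals
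\[
\frac1{n^\ell}\sum_{j_1,\dots,j_\ell=1}^nz_{j_1}^{k_1}\cdots z_{j_\ell}^{k_\ell}.
\]
Delete the terms in which two of the indices $j_1,\dots,j_\ell$ coincide. What remains belongs to $\cP_n(d,K)$, and the change is at most $\binom\ell2/n$ on $\D^n$. Doing this for each monomial gives $f_n\in\cP_n(d,K)$ with $|f_n(\z)-P(\m(\z))|\le c/n$ on $\D^n$, where $c$ depends only on $P$. Now $\m(\Om_K^n)\subset\Delta$ and $\m(z,\dots,z)=\gamma(z)$. Therefore
\[
|P(\gamma(z))|-c/n\le\|f_n\|_{\D^n}\le C(d,K)\big(\|P\|_\Delta+c/n\big),
\]
and we let $n\to\infty$.
\end{proof}

The next lemma supplies polynomials that are bounded on $\Delta$. Put
\[
A_{\m}(v)=1+\sum_{k=1}^{K-1}m_kv^k,\qquad B_{\m}(v)=\sum_{k=1}^{K-1}m_kv^k+v^K .
\]

\begin{lemma}\label{lem:cara}
Let $\beta\in\T$, and define $b_\ell(\m)$ by the expansion at $v=0$
\[
G_{\m}(v):=\frac{A_{\m}(v)}{A_{\m}(v)-\beta B_{\m}(v)}=\sum_{\ell\ge0}b_\ell(\m)v^\ell .
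\]
Then $b_\ell$ is a polynomial of weighted degree at most $\ell$, and $\|b_\ell\|_\Delta\le1$.
\end{lemma}

\begin{proof}
Consider the formal power series in $v$ whose $\ell$-th coefficient is, for each $\ell$, a polynomial of weighted degree at most $\ell$. They form a ring containing $A_{\m}$ and $B_{\m}$. By the geometric series, any element with constant term $1$ is invertible in this ring. This proves the first claim.

Let $\m\in\Delta$ and $|v|<1$. For $\xi\in\Om_K$ we have $A_{\gamma(\xi)}(v)/(1-v^K)=1/(1-\xi v)$, which has real part greater than $1/2$. By convexity, so does $H=A_{\m}(v)/(1-v^K)$. Since $B_{\m}(v)/(1-v^K)=H-1$ and $|H-1|<|H|$, we get $|B_{\m}(v)|<|A_{\m}(v)|$. Hence
\[
2G_{\m}-1=\frac{1+\beta B_{\m}/A_{\m}}{1-\beta B_{\m}/A_{\m}}
\]
is holomorphic in the open unit disc, has positive real part, and equals $1$ at $0$. By Carath\'eodory's inequality, the Taylor coefficients of such a function have modulus at most $2$. So $|b_\ell(\m)|\le1$ for $\ell\ge1$, and $b_0=1$.
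\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:roots}]
If $d<K$, then $\rho_K^d\le3K$ by (ii), and the bound holds because $C(d,K)\ge1$. So assume $d\ge K$, and write $r=r_K$.

We first choose $z$ and $\beta$ so that $G_{\gamma(z)}$ has a pole of modulus $r$. Take $s_0$ with $|s_0|=r$ at which equality holds in \eqref{eq:key}. Take $v_0$ with $|v_0|=r$ and $|g(s_0)+v_0^K|=|g(s_0)|+r^K$. Put $z=s_0/v_0\in\T$, and abbreviate
\[
A(v)=A_{\gamma(z)}(v)=1+g(zv),\qquad B(v)=B_{\gamma(z)}(v)=g(zv)+v^K .
\]
Then $|A(v_0)|=|B(v_0)|>0$, so $\beta=A(v_0)/B(v_0)$ lies on $\T$. The polynomial
\[
A(v)-\beta B(v)=1+(1-\beta)\sum_{k=1}^{K-1}z^kv^k-\beta v^K=:\sum_{k=0}^Ka_kv^k
\]
vanishes at $v_0$. It therefore equals $(1-v/v_0)Q(v)$, where $Q(v)=\sum_{j=0}^{K-1}q_jv^j$ and
\[
q_j=\sum_{k\le j}a_kv_0^{k-j}=-\sum_{k>j}a_kv_0^{k-j}
=-(1-\beta)z^j\,\frac{s_0-s_0^{K-j}}{1-s_0}+\beta v_0^{K-j}.
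\]
In particular $|q_j|\le6/|1-s_0|$.

With this $\beta$ in Lemma \ref{lem:cara}, define
\[
P(\m)=\sum_{j=0}^{K-1}q_j\,b_{d-j}(\m).
\]
It has weighted degree at most $d$, and $\|P\|_\Delta\le6K/|1-s_0|$. On the other hand, $P(\gamma(z))$ is the coefficient of $v^d$ in
\[
Q(v)\,G_{\gamma(z)}(v)=\frac{A(v)}{1-v/v_0}.
\]
Since $d\ge\deg A$, this coefficient is $v_0^{-d}A(v_0)$. By \eqref{eq:third},
\[
|P(\gamma(z))|=\rho_K^{\,d}\,\frac{|1-s_0^K|}{|1-s_0|}\ge\frac23\cdot\frac{\rho_K^{\,d}}{|1-s_0|}.
\]
Lemma \ref{lem:sym} now gives $C(d,K)\ge\rho_K^d/(9K)$.
\end{proof}

\section{Discretizations of $L^p$ norms on products of cyclic groups}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
The case $p=\infty$ is contained in Theorem \ref{thm:roots}. Let $p<\infty$ and $r=r_K$. Proposition \ref{prop:transfer}, Lemma \ref{lem:roots} and Jensen's inequality give, for $\z\in\T^n$,
\[
|f(\z)|^p\le\rho_K^{\,dp}\int_\T\sum_{\bm\xi\in\Om_K^n}|f(\bm\xi)|^p\prod_{j=1}^n\mu_{z_j}(\xi_j;w)\,d\lambda_r(w).
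\]
Since $g(0)=0$, formula \eqref{eq:mu-roots} shows that the mean of $\mu_z(\xi;w)$ over $z\in\T$ is $1/K$ for all $\xi$ and $w$. Averaging over $\z\in\T^n$ therefore replaces the product by $K^{-n}$, and the theorem follows.
\end{proof}

\end{document}
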